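\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bd}{\bar{d}}
\newcommand{\hd}{\hat{d}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\Est}{\mathsf{Est}}
\newcommand{\Chain}{\mathsf{Chain}}
\newcommand{\Fix}{\mathsf{Fix}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\clip}{clip}

\title{Differentially Private All-Pairs Shortest Path Distances:\\ Below the Square-Root and Cube-Root Barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

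\begin{document}
\maketitle

\begin{abstract}
We consider the release, under differential privacy (DP), of all pairwise distances in an undirected graph on $n$ vertices. The graph is public, its nonnegative edge weights are private, and neighboring weight vectors are at $\ell_1$-distance at most $1$. The best known additive errors for general graphs are $\tO(n^{1/2}/\eps)$ under $\eps$-DP and $\tO(n^{1/3}/\eps)$ under $(\eps,\delta)$-DP. We show that neither exponent is optimal. For an absolute constant $c>0$, error $O(n^{1/2-c}/\eps)$ is achievable under $\eps$-DP, and error $O(n^{1/3-c}\sqrt{\log(2/\delta)}/\eps)$ under $(\eps,\delta)$-DP. Nothing is assumed about the graph or the size of the weights. The constant $c$ is very small, and the algorithms are not computationally efficient.

The main tool is a sampling theorem. It shows that a distance with few vertices on its near-shortest paths can be estimated with polynomially less error than that of rounding the weights, by reading a polynomially small fraction of the edges. One sample serves all such distances.
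\end{abstract}

\section{Introduction}

Differential privacy (DP)~\cite{DMNS06} limits how much the output of an algorithm may depend on the data of one user. In many networks the topology is known to everyone, and users contribute only to quantities measured on the edges, such as travel times on roads. Sealfon~\cite{Sea16} proposed a model for this situation. An undirected graph $G=(V,E)$ with $n$ vertices is public, a weight vector $w\in\R^E_{\ge0}$ is private, and $w,w'$ are neighbors if $\|w-w'\|_1\le1$.

The \emph{all-pairs shortest path distances (APSD)} problem asks for an estimate of the distance $d_w(a,b)$ for every $a,b\in V$. An output is \emph{$\alpha$-accurate} if all of its estimates have additive error at most $\alpha$. Adding noise to each weight gives error $\tO(n/\eps)$~\cite{Sea16}. Ghazi, Kumar, Manurangsi and Nelson~\cite{GKMN22} reduced this to $\tO(n^{2/3}/\eps)$ under $\eps$-DP and $\tO(n^{1/2}/\eps)$ under $(\eps,\delta)$-DP; see also~\cite{CNX22,CGK23,FLL22}. Building on work of Fan, Liu and Zou~\cite{FLZ26}, Tofighi Mohammadi and Ebrahimi~\cite{TE26} recently obtained $\tO(n^{1/2}/\eps)$ and $\tO(n^{1/3}/\eps)$, respectively. The best lower bound is $\tilde\Omega(n^{1/4})$~\cite{BDG24}.

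The current upper bounds come from a balance of two terms. One releases the distances among $k$ random vertices, which costs error $k$ under $\eps$-DP and $\sqrt k$ under $(\eps,\delta)$-DP. One then pays for the noise on each of the roughly $n/k$ edges that lead to these vertices. The term $\sqrt k$ is optimal for $k\le\sqrt n$~\cite{TE26}. The term $n/k$ is still that of Sealfon's algorithm, and it is linear in the number of edges because a shortest path adapts to the noise. This suggests the following question.
\begin{quote}
\sl Can one avoid paying for every edge of a path, and so go below $n^{1/2}$ under $\eps$-DP and below $n^{1/3}$ under $(\eps,\delta)$-DP?
\end{quote}

\subsection{Our Results}

We show that one can, in both settings. There is an absolute constant $c>0$ for which the following two theorems hold, for all graphs and all nonnegative weights.

\begin{theorem}\label{thm:pure}
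For every $\eps>0$, there is an $\eps$-DP algorithm for APSD that is $O(n^{1/2-c}/\eps)$-accurate with probability at least $1-1/n$.
\end{theorem}

\begin{theorem}\label{thm:apx}
For every $\eps,\delta\in(0,1)$, there is an $(\eps,\delta)$-DP algorithm for APSD that is $O(n^{1/3-c}\sqrt{\log(2/\delta)}/\eps)$-accurate with probability at least $1-1/n$.
\end{theorem}

The table compares these bounds with earlier ones, omitting $1/\eps$ and logarithmic factors.
\begin{center}
\begin{tabular}{l|c|c|l}
 & $\eps$-DP & $(\eps,\delta)$-DP & neighbors\\\hline
\cite{Sea16} & $n$ & $n$ & $\ell_1$\\
\cite{GKMN22,CNX22} & $n^{2/3}$ & $n^{1/2}$ & $\ell_1$\\
\cite{FLZ26} & & $n^{1/3+o(1)}$ & one edge changes\\
\cite{TE26} & $n^{1/2}$ & $n^{1/3}$ & $\ell_1$\\
This paper & $n^{1/2-c}$ & $n^{1/3-c}$ & $\ell_1$
\end{tabular}
\end{center}

The statement one would most like to have is error $\tO(n^{1/4}/\eps)$, matching the lower bound. We do not prove it. Our constant $c$ is effective but extremely small, and our algorithms, unlike those in the first four rows, are not known to run in polynomial time. What the theorems establish is that the optimal exponents lie strictly below $1/2$ and $1/3$.

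\subsection{Technical Overview}

\paragraph{Hubs and Thin Pairs.}
A random vertex is useful to a pair $(a,b)$ as soon as it lies on a \emph{nearly} shortest path. We call the set of such vertices the tube of the pair. After releasing the distances from $\tO(n/N)$ random hubs, we are left with the \emph{thin} pairs, whose tubes have at most $N$ vertices. Noisy weights give error about $N$ for these pairs. Our task is to obtain $N^{1-\Omega(1)}$.

\paragraph{From Privacy to Compression.}
We reduce this task to one without privacy. A decoder knows weights $w_0$, an encoder knows weights $w$ with $\|w-w_0\|_1\le r$, and the encoder must describe $d_w$ approximately with somewhat fewer than $\eps r$ bits. In suitable units, this budget suffices to send every weight to within $1$, which gives error $N$. It also suffices to send an $\eta$ fraction of the weights to within $\eta$. It is therefore enough to show that reading a polynomially small random fraction of the edges reduces the error by a polynomial factor (Theorem~\ref{thm:sample}).

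\paragraph{Sampling Along a Path.}
If we knew vertices that cut a shortest path into many pieces, we could estimate all pieces coarsely, estimate a few random pieces more precisely, and correct the sum. We cannot simply try all possible cuts, since the minimum would exploit the sampling error. We use a dichotomy instead. Cut the path into small pieces and consider their tubes, defined with a much smaller slack. If these miss a noticeable fraction of the tube of $(a,b)$, the total size of the problem has decreased, and slightly coarser estimates suffice. Otherwise, almost every vertex of the tube is a valid place to cut, so the decoder can cut at random and apply the correction. In both cases the error improves by a fixed factor. Repeating this on $\Omega(\log N)$ scales gives a polynomial gain.

\paragraph{Keeping the Losses Constant.}
Since each scale gains only a constant, none may lose a factor $\log n$. This rules out a union bound over all vertices, and also the usual low-diameter decompositions. We replace the former by tail bounds, together with a condition on how fast tubes grow. We replace the latter by a sampling scheme whose losses are charged to the volume of a ball, and which does not depend on the ratios between the weights.

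\subsection{Related Work}

The closest works are~\cite{FLZ26,TE26}. Both improve the error for a set of terminals and then apply the random hub reduction of~\cite{GKMN22,CNX22,FLL22}. Both use the \emph{gap} of a detour, as we do, and~\cite{TE26} also uses a recursion with two calls, for a different purpose than our Lemma~\ref{lem:cover}. For planar graphs they attain the optimal exponent $1/4$ under $(\eps,\delta)$-DP. Improved bounds for small weights were given in~\cite{CNX22}, by an argument on small balls that inspired our treatment of short distances. When the paths are public and only the summed values are private, error $\tO(n^{1/4}/\eps)$ is achievable~\cite{DGUW23,ABD24}.

We use several classical ideas. The link between pure DP and metric entropy goes back to Hardt and Talwar~\cite{HT10}. Lemma~\ref{lem:cover} combines the inverse sensitivity score (see~\cite{AD20}) with the sampling argument for nets~\cite{HW87}, and Lemma~\ref{lem:trees} uses the doubling rule of Winnow~\cite{Lit88}. Correcting coarse estimates with a few fine ones is the multilevel Monte Carlo method~\cite{Gil08}. Our regions are variants of the clusters of Thorup and Zwick~\cite{TZ05}, and charging to the volume is in the spirit of Seymour~\cite{Sey95}.

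\section{Background}

We assume that $G$ is connected, since components can be handled separately. We also assume that $n$ exceeds a suitable absolute constant; for smaller $n$, the theorems follow by adding Laplace noise to the weights. The notation $\tO$ hides factors $(\log n)^{O(1)}$. A \emph{table} is a real function on $V\times V$, and inequalities between tables are entrywise. An \emph{$\alpha$-cover} of a set of vectors is a set that contains a point within $\ell_\infty$-distance $\alpha$ of each of them. Note that $\|d_w-d_{w'}\|_\infty\le\|w-w'\|_1$.

\begin{definition}[Differential Privacy]
An algorithm $\mathcal M$ is \emph{$(\eps,\delta)$-DP} if $\Pr[\mathcal M(w)\in S]\le e^\eps\Pr[\mathcal M(w')\in S]+\delta$ for all neighbors $w,w'$ and all events $S$. It is \emph{$\eps$-DP} if this holds with $\delta=0$.
\end{definition}

\subsection{Standard Mechanisms}

We use the following facts; see~\cite{DR14} for proofs.
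\begin{itemize}
\item \emph{Laplace mechanism}~\cite{DMNS06}. Adding independent Laplace noise of scale $k/\eps$ to $k$ functions of sensitivity $1$ is $\eps$-DP.
\item \emph{Exponential mechanism}~\cite{MT07}. Given $k$ candidates with scores of sensitivity $1$, there is an $\eps$-DP algorithm that, with probability at least $1-\beta$, selects one whose score exceeds the minimum by at most $(2/\eps)\ln(k/\beta)$.
\item \emph{Composition}~\cite{DMNS06,DRV10}. Privacy parameters add under adaptive composition. Moreover, for $\eps,\delta\in(0,1)$, a composition of $k$ algorithms that are each $\eps/(2\sqrt{2k\ln(2/\delta)})$-DP is $(\eps,\delta)$-DP.
\end{itemize}

\subsection{Tubes}

We write $d$ for $d_w$ when the weights are clear. For a pair $(a,b)$, the \emph{gap} of a vertex $v$ and the \emph{tube} with slack $x\ge0$ are
\[
\gap_{ab}(v)=d(a,v)+d(v,b)-d(a,b),\qquad T_x(a,b)=\{v\in V:\gap_{ab}(v)\le x\}.
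\]

\section{Algorithm}

This section proves Theorems~\ref{thm:pure} and~\ref{thm:apx}, assuming the sampling theorem. That theorem is proved in Section~\ref{sec:sample}.

\subsection{From Local Covers to Privacy}

\begin{lemma}\label{lem:cover}
Fix $\zeta\in(0,1)$, and let $n$ be large in terms of $\zeta$. Let $f:\R^E_{\ge0}\to\R^Q$, with $|Q|\le n^2$, satisfy $\|f(w)-f(w')\|_\infty\le\|w-w'\|_1$. Let $\cW\subseteq\R^E_{\ge0}$ be public, $\eps>0$, and $\alpha\ge n^\zeta/\eps$. Suppose that for all $w\in\cW$ and $r\in[\alpha,n^3/\eps]$, the set
\[
\{f(w'):w'\in\cW,\ \|w'-w\|_1\le r\}
\]
has an $\alpha$-cover of size at most $\exp(\eps r/n^\zeta)$. Then there is an algorithm that is $\eps$-DP on all inputs and that, for every $w\in\cW$, outputs $f(w)$ up to $\ell_\infty$-error $O_\zeta(\alpha)$ with probability at least $1-n^{-3}$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\zeta$. We first spend $\eps/2$ on the Laplace mechanism. Except with probability $n^{-4}$, this gives $y^0$ with $\|y^0-f(w)\|_\infty\le n^3\alpha$. All later vectors have their $i$th coordinate in the grid $y^0_i+\alpha\{-n^3,\dots,n^3\}$.

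We define a procedure $\Fix(S,y,m,\tau)$, where $S\subseteq Q$ and $\tau\ge\alpha$. Its precondition is that $|y_i-f_i(w)|>\tau$ for at most $m$ indices $i\in S$. It returns a vector with error at most $\Gamma(m)\tau$ on all of $S$, for a number $\Gamma(m)\ge1$ determined below. Let $C=n^{\zeta/4}$ and $r=C'\lceil m\rceil\log n/\eps$, with $C'$ a large constant.
\begin{enumerate}
\item If $r\le\alpha$, let $S'=\emptyset$. Otherwise, put each element of $S$ in $S'$ independently with probability $1/C$, and let $z=\Fix(S',y,2m/C,\tau)$ and $\tau'=\Gamma(2m/C)\tau$.
\item For each grid vector $y'$ that differs from $y$ in at most $m$ coordinates, let
\[
\cW(y')=\{w'\in\cW:\ |f(w')-y'|\le\tau\text{ on }S,\ \ |f(w')-z|\le\tau'\text{ on }S'\}.
\]
Among the $y'$ for which this set is nonempty, select one by the exponential mechanism. The score is the $\ell_1$-distance from $w$ to $\cW(y')$. If there is no candidate, take $y'=y$.
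\item If $r\le\alpha$, return $y'$. Otherwise, return $\Fix(S,y',2m/C,5\tau')$.
\end{enumerate}
The algorithm outputs $\Fix(Q,y^0,n^2,\alpha)$. The recursion stops at the latest when $m\le1$, so it has constant depth and makes $O(1)$ calls. We divide the remaining $\eps/2$ equally among them. Each score has sensitivity $1$, so the algorithm is $\eps$-DP.

For accuracy, suppose that the precondition of a call holds, and that its first recursive call, if any, succeeds. Then some candidate has score $0$. There are $\exp(O(\lceil m\rceil\log n))$ candidates, so except with probability $n^{-4}$ there is $w'\in\cW(y')$ with $\|w'-w\|_1\le r$. If $r\le\alpha$, then $y'$ has error at most $\tau+\alpha$ on $S$, and we set $\Gamma(m)=2$.

Suppose that $r>\alpha$, so that $m=\Omega(n^\zeta/\log n)$. By the Chernoff bound, the precondition of the first recursive call holds except with probability $n^{-4}$. Before $S'$ is drawn, fix a cover as in the hypothesis, for this $w$ and $r$. For each point $t$ of the cover, let $S_t=\{i\in S:|t_i-f_i(w)|>2\tau'+\alpha\}$. The probability that $S'$ misses some $S_t$ of size at least $m/C$ is at most
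\[
\exp\bigl(O(m\log n/n^\zeta)-m/C^2\bigr)\le n^{-4}.
\]
Now take $t$ within $\alpha$ of $f(w')$. On $S'$, both $f(w)$ and $f(w')$ are within $\tau'$ of $z$. Hence $S'$ misses $S_t$, and so $|S_t|<m/C$. On $S\setminus S_t$, the error of $y'$ is at most $\tau+2\alpha+2\tau'\le5\tau'$. This is the precondition of the second recursive call, and we set $\Gamma(m)=5\Gamma(2m/C)^2$. As the depth is constant, $\Gamma(n^2)=O(1)$, and the total failure probability is $O(n^{-4})$.
\end{proof}

\subsection{Describing Distances Along Trees}

We bound the sizes of covers by giving short messages. The decoder always knows $G$, a base vector $w_0$, and the numerical parameters.

\begin{lemma}\label{lem:trees}
Let $\|w-w_0\|_1\le r$ and $0<g\le r\le n^4g$. Consider a family of rooted subtrees of $G$, unknown to the decoder, such that each edge is in at most $k\ge1$ of them. There is a message of $\tO(kr/g)$ bits from which the decoder computes a table $D\ge d_w$ with the following property. If a tree of the family has root $z$ and contains $v$, then $D(z,v)$ exceeds the $w$-length of its path from $z$ to $v$ by at most $3g$.
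\end{lemma}

\begin{proof}
We first describe weights $w_1=w_0+y$ with $d_{w_1}\ge d_w-g$. Let $x$ be the positive part of $w-w_0$, and start with $y_e=g/n^2$ for all $e$. While some pair has $d_{w_0+y}<d_w-g$, the encoder names it, and both parties double $y$ on a canonical $(w_0+y)$-shortest path $P$ for that pair. Before such an update $y(P)<x(P)-g$, so no coordinate of $y$ ever exceeds $2r$. The potential
\[
\Psi=\sum_{e\in E}\bigl(y_e-x_e\log_2(y_en^2/g)\bigr)
\]
is initially at most $g$, and an update changes it by $y(P)-x(P)<-g$. It is always at least $\|y\|_1-O(r\log n)$. Hence there are $\tO(r/g)$ updates, and $\|y\|_1=\tO(r)$ at the end.

Let $x'$ be the positive part of $w_1-w$, so that $\|x'\|_1=\tO(r)$. Process each tree from the leaves up. Mark a non-root vertex $v$ if there is a path of $x'$-weight at least $g$ that starts with the edge from the parent of $v$ to $v$ and continues downward through unmarked vertices. Within a tree, these paths are edge-disjoint, so there are $\tO(kr/g)$ marks in total. For each mark $u$ in a tree with root $z$, the encoder sends $z$, $u$, and a number $\ell(z,u)\in[d_w(z,u),d_w(z,u)+g]$. This takes $O(\log n)$ bits, since $|d_w-d_{w_0}|\le r$. Set $\ell(z,z)=0$ for every vertex $z$, and let
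\[
D(z,v)=g+\min_u\bigl(\ell(z,u)+d_{w_1}(u,v)\bigr),
\]
where $u$ ranges over the vertices for which $\ell(z,u)$ is defined. Then $D\ge d_w$. For $v$ in a tree with root $z$, let $u$ be the last mark on the path from $z$ to $v$, or $z$ if there is none. The path from $u$ to $v$ has $x'$-weight less than $g$, which gives the upper bound.
\end{proof}

\begin{corollary}\label{cor:source}
For fixed $\zeta\in(0,1)$, every $\eps>0$, and every vertex $z$, there is an $\eps$-DP algorithm that estimates all distances from $z$ with error $O(n^{2\zeta}/\eps)$, with probability at least $1-n^{-3}$.
\end{corollary}

\begin{proof}
Let $\alpha=n^{2\zeta}/\eps$. Lemma~\ref{lem:trees}, applied to one shortest path tree with $g=\alpha/3$, gives $\alpha$-covers of size $\exp(\tO(r/\alpha))\le\exp(\eps r/n^\zeta)$. Apply Lemma~\ref{lem:cover} with $\cW=\R^E_{\ge0}$.
\end{proof}

\subsection{Describing the Distances of Thin Pairs}

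From now on, $N$ is a parameter with $n^{1/4}\le N\le n$, and $L=N^{0.999}$. A vertex is \emph{light} if at most $N$ vertices are within distance $4L$ of it.

\begin{definition}[Guides and Estimators]
A \emph{guide} for $w$ is a pseudometric $\bd\ge d_w$ on $V$ such that
\begin{itemize}
\item[(G1)] $\bd(u,v)\le w_{uv}+1$ for every edge $uv$;
\item[(G2)] $\bd(u,v)\le d_w(u,v)+N^{0.6}$ whenever $u$ is light and $d_w(u,v)\le2L$.
\end{itemize}
An \emph{estimator} is a randomized procedure that chooses a set $F\subseteq E$ using only $G$ and a guide, then reads $w$ on $F$, and outputs a table $\hd$. It has \emph{rate} at most $\rho$ if $\Pr[e\in F]\le\rho$ for every edge $e$.
\end{definition}

\begin{theorem}[Sampling Theorem]\label{thm:sample}
There is an absolute constant $c_0\in(0,10^{-4})$ such that the following holds with $\eta=N^{-c_0}$. There is an estimator of rate at most $\eta$ such that, for all weights and guides, with probability at least $0.9$ we have $\hd\ge d$ on all pairs and $\hd\le d+2\eta N$ on all pairs with $|T_{10L}(a,b)|\le N$.
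\end{theorem}

Call a pair \emph{thin} for $w$ if $|T_{3\eta N}(a,b)|\le N$.

\begin{lemma}\label{lem:thin}
Let $M$ be a table and $\alpha\ge4\eta N$. Let $\cW$ be the set of $w$ such that $M\ge d_w$ on all pairs and $M\le d_w+\alpha$ on all pairs that are not thin for $w$. For every $w_0\in\R^E_{\ge0}$ and $r\in[\alpha,n^3]$, the set $\{d_w:w\in\cW,\ \|w-w_0\|_1\le r\}$ has an $\alpha$-cover of size $\exp(\tO(r))$.
\end{lemma}

\begin{proof}
We give a message for such a $w$, using a random seed shared with the decoder.

\emph{Rounding.} Let $X$ be the set of edges on which $|w-w_0|>\eta$, so that $|X|\le r/\eta$. Let $w_1$ be $w_0$ with $\eta$ added to every coordinate. Define $w'$ to equal $w_1$ outside $X$. On $X$, obtain $w'$ by rounding $w$ up to the grid $w_0+\eta\mathbb Z$. Then $w\le w'\le w+2\eta$ and $\|w'-w_1\|_1\le2r$.

A pair that is thin for $w$ has a shortest path with at most $N$ edges, so $d_{w'}\le d_w+2\eta N$ on this pair. Since $d_{w'}\ge d_w$ and $10L\le\eta N$, its tube $T_{10L}$ under $w'$ is contained in its tube $T_{3\eta N}$ under $w$.

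\emph{A guide for $w'$.} Distances in this part refer to $w'$. The encoder sends $w'$ on the at most $4r$ edges where $|w'-w_1|>1/2$, and the decoder uses $w_1+1/2$ on the others. This bounds every weight from above with error at most $1$.

Let $G'$ be the subgraph induced by the vertices that have at most $N$ vertices within distance $2L$. Fix a shortest path for every pair. By random sampling, there is a set $Z$ that meets each of these paths with at least $\sqrt N$ vertices, and that has $O(\sqrt N\log n)$ elements within distance $2L$ of any vertex of $G'$. For each $z\in Z$ in $G'$, take a shortest path tree of $G'$ rooted at $z$ and truncated at radius $2L$. Each edge is in $O(\sqrt N\log n)$ of these trees. Lemma~\ref{lem:trees}, with base $w_1$ and $g=N^{0.55}$, gives a table $D$ using $\tO(r)$ bits.

Let $\bd$ be the shortest path metric generated by $D$ and the edge bounds. It satisfies $\bd\ge d_{w'}$ and (G1). For (G2), note that the fixed path from a light $u$ to a vertex $v$ within distance $2L$ lies in $G'$. If it meets $Z$, then $D$ gives error at most $6N^{0.55}$. Otherwise, the edge bounds give error at most $\sqrt N$.

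\emph{The sample.} Both parties use the seed to run the estimator of Theorem~\ref{thm:sample} for $w'$ and $\bd$. The encoder sends $w'$ on $F\cap X$, a set of expected size at most $r$. With probability at least $1/2$, the estimator succeeds and the whole message has $\tO(r)$ bits. In this case $d_w\le\min(M,\hd)\le d_w+\alpha$.

Finally, take finitely many such $w$ whose tables $d_w$ are pairwise more than $\alpha$ apart. Some seed works for at least half of them, and these have distinct messages. So there are at most $\exp(\tO(r))$ of them, and a maximal such collection is an $\alpha$-cover.
\end{proof}

\subsection{Combining Hubs and Thin Pairs}

\begin{proof}[Proof of Theorems~\ref{thm:pure} and~\ref{thm:apx}]
Let $\zeta=c_0/100$, $u=n^{2\zeta}/\eps$, and $k=\lceil4(n/N)\ln n\rceil$. Let $\eps_1=\eps/(2k)$ for Theorem~\ref{thm:pure}, and $\eps_1=\eps/(4\sqrt{2k\ln(2/\delta)})$ for Theorem~\ref{thm:apx}. The algorithm has two steps.
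\begin{itemize}
\item Draw $k$ independent uniform vertices as hubs. For each hub $z$, run the $\eps_1$-DP algorithm of Corollary~\ref{cor:source}, obtaining estimates $\tilde d(z,\cdot)$ with error bound $\alpha_1=O(n^{2\zeta}/\eps_1)$. Let
\[
M(a,b)=2\alpha_1+\min_z\bigl(\tilde d(z,a)+\tilde d(z,b)\bigr).
\]
\item Let $\alpha=4\eta Nu+4\alpha_1$. Define $\cW$ from $M$ and $\alpha$ as in Lemma~\ref{lem:thin}, with all lengths measured in units of $u$. Run the $(\eps/2)$-DP algorithm of Lemma~\ref{lem:cover} for $f(w)=d_w$, and return its output.
\end{itemize}
Privacy follows from composition.

Except with probability $O(n^{-2})$, all hub estimates are accurate, and for every pair with $|T_{3\eta Nu}(a,b)|>N$ this tube contains a hub. In that case $w\in\cW$. Lemma~\ref{lem:thin} provides covers of size $\exp(\tO(r/u))\le\exp(\eps r/(2n^\zeta))$, as Lemma~\ref{lem:cover} requires. The error is therefore
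\[
O(\alpha)=O\bigl(n^{2\zeta}(N^{1-c_0}/\eps+1/\eps_1)\bigr).
\]
For Theorem~\ref{thm:pure}, take $N=n^{1/2+c_0/8}$. Then $N^{1-c_0}$ and $k$ are both $\tO(n^{1/2-c_0/8})$. For Theorem~\ref{thm:apx}, take $N=n^{1/3+c_0/4}$. Then $N^{1-c_0}$ and $\sqrt k$ are both $\tO(n^{1/3-c_0/12})$. Both theorems follow with $c=c_0/20$.
\end{proof}

\section{Estimating Distances from a Sparse Sample of Edges}\label{sec:sample}

We now prove Theorem~\ref{thm:sample}. Fix the weights and a guide $\bd$. Set $p=10^4$ and $\kappa=10^{-8}$, and let $B$ be a sufficiently large absolute constant. Let
\[
\gamma=B^{-2},\qquad Y_0=B^{50},\qquad\text{and define $A\ge1$ by}\quad(1+\gamma)^A=Y_0^{6\kappa}.
\]
We assume that $N$ is large in terms of these constants. In this section, constants in $O(\cdot)$ do not depend on $B$, and $o(1)$ denotes a quantity that tends to $0$ as $B\to\infty$, uniformly in all other parameters.

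\subsection{Routes and Tame Pairs}

Two vertices are \emph{near} each other if $\bd(u,v)\le L$. An estimator can test this. By (G2), if $u$ is light and $v$ is not near $u$, then $d(u,v)\ge0.9L$. The \emph{inner tube} $I_x(a,b)$ consists of the vertices of $T_x(a,b)$ that are near neither $a$ nor $b$.

\begin{lemma}\label{lem:guide}
If $T_x(a,b)$ consists of light vertices and contains a shortest path from $u$ to $v$, then $\bd(u,v)\le d(u,v)+|I_x(a,b)|+3N^{0.6}$.
\end{lemma}

\begin{proof}
The vertices of the path that are near $a$ span a subpath of length at most $2L$, and the same holds for $b$. So at most two edge-disjoint subpaths of length at most $2L$ contain all vertices of the path outside $I_x(a,b)$. Apply (G2) to these subpaths, and (G1) to the at most $|I_x(a,b)|+1$ remaining edges.
\end{proof}

A \emph{route} for $(a,b)$ is a sequence of distinct vertices $a=u_0,\dots,u_k=b$. Its \emph{steps} are the pairs $(u_{i-1},u_i)$, and its \emph{excess} is $\sum_id(u_{i-1},u_i)-d(a,b)$. A route is \emph{spaced} if it has one step or if no two consecutive vertices are near each other. By the triangle inequality, if a route has excess at most $X$, then so does each of its subsequences, and shortest paths between its vertices lie in $T_X(a,b)$.

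\begin{lemma}\label{lem:nest}
Let $(u,u')$ be a step of a spaced route for $(a,b)$ with light vertices and excess at most $X$. If $X+x\le L/10$, then $T_x(u,u')\subseteq T_{X+x}(a,b)$ and $I_x(u,u')\subseteq I_{X+x}(a,b)$. Moreover, every $v\in I_x(u,u')$ satisfies
\begin{equation}\label{eq:order}
d(a,u)+0.8L\le d(a,v)\le d(a,u')-0.8L.
\end{equation}
In particular, the sets $I_x$ of different steps are disjoint.
\end{lemma}

\begin{proof}
A detour through $v\in T_x(u,u')$ increases the excess by at most $x$, which gives the first inclusion. If $v\in I_x(u,u')$, inserting it gives a spaced route, all of whose steps have length at least $0.9L$. The distance between two vertices of this route is within $L/10$ of the length of the route between them. This proves~\eqref{eq:order} and shows that $d(a,\cdot)$ increases along the route. If $u=a$, then $v$ is not near $a$ by definition, and otherwise $d(a,v)\ge1.7L$. The same argument applies to $b$.
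\end{proof}

A \emph{scope} is a pair $(U,q)$ with $U\subseteq V$ and $q\ge1$. Let $\vol_U(a,b)=|\{v\in U:\bd(a,v)\le2\bd(a,b)\}|$.

\begin{definition}[Tame Pair]
A pair $(a,b)$ is \emph{$(h,x)$-tame} in the scope $(U,q)$ if
\begin{itemize}
\item[(T1)] $|I_{\mu x}(a,b)|\le h\mu^p$ for all $\mu\ge1$;
\item[(T2)] $T_x(a,b)$ consists of light vertices of $U$;
\item[(T3)] $\vol_U(a,b)\le q$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:tame}
Let $(a,b)$ be $(h,x)$-tame in $(U,q)$, with $h\ge1$. The following hold in the same scope.
\begin{itemize}
\item[(a)] If $Y\ge1$, $h'\ge h/Y^p$, and $|I_x(a,b)|\le h'$, then $(a,b)$ is $(h',x')$-tame for every $x'\le x/Y$. In particular, it is $(h,x')$-tame for every $x'\le x$.
\item[(b)] Suppose that $x\le N^{0.998}$, and that $h\le N^{0.99}$ or $q\ge n$. Then every step of a spaced route for $(a,b)$ of excess at most $x/2$ is $(h,x/2)$-tame.
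\end{itemize}
\end{lemma}

\begin{proof}
(a) Only (T1) needs checking. If $\mu x'\le x$, then $|I_{\mu x'}|\le h'$. Otherwise, $|I_{\mu x'}|\le h(\mu/Y)^p\le h'\mu^p$.

(b) Let $(u,u')\neq(a,b)$ be a step. Lemma~\ref{lem:nest} gives (T2). If $\mu x\le L/10$, it also gives $I_{\mu x/2}(u,u')\subseteq I_{\mu x}(a,b)$. If $\mu x>L/10$, then $\mu^p\ge(N^{0.001}/10)^p\ge n$. This proves (T1).

Condition (T3) is trivial if $q\ge n$. Otherwise, Lemma~\ref{lem:guide} gives $\bd\le d+L/100$ on the pairs $(a,u)$ and $(u,u')$. As $d(a,u)$ or $d(u',b)$ is at least $0.8L$,
\[
\bd(a,u)+2\bd(u,u')\le2\bigl(d(a,u)+d(u,u')+d(u',b)\bigr)-0.8L+0.03L\le2\bd(a,b).
\]
Thus every vertex counted by $\vol_U(u,u')$ is counted by $\vol_U(a,b)$.
\end{proof}

\subsection{Sampling Regions}

We need one random collection of regions that yields a representative sample of the steps of any given route. Call a route $a=v_0,\dots,v_k=b$ \emph{straight} for the scope $(U,q)$ if its vertices are in $U$, $k\le3B$, $\vol_U(a,b)\le q$, and the lengths $\ell_j=\bd(v_{j-1},v_j)$ satisfy
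\[
\ell_j>L\ \text{ for all }j,\qquad\sum_j\ell_j\le\bd(a,b)+L/100.
\]
For such a route, let $P_j=\{v\in U:\bd(v_{j-1},v)+\bd(v,v_j)\le\ell_j+L/100\}$. These notions depend on the weights only through the guide, and so does everything in the next lemma.

\begin{lemma}\label{lem:regions}
For every scope $(U,q)$, there is a random collection $\cR$ of scopes $(U',q')$ with $U'\subseteq U$ such that, for every vertex $v$,
\begin{equation}\label{eq:load}
\mathbb E\sum_{(U',q')\in\cR:\ v\in U'}(q')^{\kappa/100}\le B^{-0.4}q^{\kappa/100}.
\end{equation}
Moreover, for every straight route there is a fixed set $J$ containing all but at most $B^{0.1}$ of its step indices, and there are weights $W_{j,R}\ge0$ for $j\in J$ and $R\in\cR$, such that:
\begin{itemize}
\item[(a)] if $W_{j,R}>0$ and $R=(U',q')$, then $P_j\subseteq U'$ and $\vol_{U'}(v_{j-1},v_j)\le q'$;
\item[(b)] the expected number of nonzero weights is at most $3B$;
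\item[(c)] for all fixed $t_j\in[0,1]$, we have $\bigl|\sum_{j,R}W_{j,R}t_j-\sum_{j\in J}t_j\bigr|\le B/100$ with probability $1-o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
All distances in this proof refer to $\bd$. Let $K=\lceil(100/\kappa)\log_2B\rceil$ and $\theta=B^{-1/2}$. For $v\in U$, sort $U$ by distance from $v$, with ties broken in a fixed way, and let $\rank_v(z)\in\{0,1,\dots\}$ be the position of $z$.

A \emph{region} is indexed by a center $z\in U$, an integer $i\ge0$, and powers of two $\nu,\omega\ge1$ with $q2^{-K}\le\nu\le2q$ and $\omega\le q$. It is the scope $(U',3\omega)$, where
\[
U'=\{v\in U:\ \rank_v(z)<\nu,\ \ i\omega\le\rank_z(v)<(i+3)\omega\}.
\]
Include each nonempty region in $\cR$ independently with probability $\theta/\nu$. If $q2^{-K}\ge1$, also include the scope $(U,q2^{-K})$. For given $\nu$ and $\omega$, a vertex lies in at most $3\nu$ regions. Summing over the $O(K)$ values of $\nu$ and the geometric series in $\omega$, the left side of~\eqref{eq:load} is at most $(O(K\theta)+1/B)q^{\kappa/100}$. This proves~\eqref{eq:load}.

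\emph{Assigning steps to regions.} Let $J$ consist of the $j$ with $\ell_j\le\bd(a,b)/(30K)$. At most $31K\le B^{0.1}$ indices are excluded. Fix $j\in J$. Since $\vol_U(a,b)\le q$, at most $q$ vertices of $U$ are within $15K\ell_j$ of $v_{j-1}$. For $0\le t\le K$, let $n_t\le q$ be the number of vertices of $U$ within $(2+4t)\ell_j$ of $v_{j-1}$.

If $n_0\le q2^{-K}$, give step $j$ weight $1$ on the scope $(U,q2^{-K})$. Otherwise, $n_{t+1}\le2n_t$ for some $t<K$. Let $Z_j$ be the set counted by $n_t$, and let $\nu_j$ be the least power of two that is at least $n_{t+1}$. Then $|Z_j|\le\nu_j\le4|Z_j|$. For $z\in Z_j$ and $v\in P_j$, we have
\begin{equation}\label{eq:radius}
\bd(z,v)\le(4+4t)\ell_j\le4K\ell_j.
\end{equation}
A vertex at least as close to $v$ as $z$ is lies within $(6+4t)\ell_j$ of $v_{j-1}$, so $\rank_v(z)<\nu_j$. A vertex at least as close to $z$ as $v$ is lies within $15K\ell_j$ of $v_{j-1}$, so $\rank_z(v)<q$.

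Consider the smallest interval of integers containing $\rank_z(P_j)$, and let $\omega$ be the largest power of two not exceeding its size. The interval lies in some $[i\omega,(i+3)\omega)$ and contains a multiple of $\omega$. Assign step $j$ to the region with indices $z,i,\nu_j,\omega$. If this region is in $\cR$, give it weight $\nu_j/(\theta|Z_j|)\le4/\theta$. We do this for every $z\in Z_j$.

Property (a) holds because a region has at most $3\omega$ vertices. Each step has at most one nonzero weight in expectation, which gives (b). Also, $\mathbb E\sum_RW_{j,R}=1$ for each $j\in J$.

\emph{Few steps share a region.} Fix a region with center $z$, and one of the three multiples of $\omega$ in its range of ranks. Suppose that the intervals of the assigned steps $j_1<\dots<j_m$ contain this rank, and let $\varrho$ be the distance from $z$ to the vertex with this rank. For each such step $j$, the set $P_j$ has a point at distance at least $\varrho$ from $z$, so $\ell_j\ge\varrho/(4K)$ by~\eqref{eq:radius}. It also has a point at distance at most $\varrho$ from $z$. Shortcutting the route between these latter points of $P_{j_1}$ and $P_{j_m}$ gives, by straightness,
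\[
\sum_{j_1<j<j_m}\ell_j\le2\varrho+0.03L.
\]
The sum includes $m-2$ terms that are at least $\max(L,\varrho/(4K))$. Hence $m\le9K+2$, and only $O(K)$ steps are assigned to any region.

Thus $\sum_{j,R}W_{j,R}t_j$ has mean $\sum_{j\in J}t_j\le3B$, and its random part is a sum of independent nonnegative variables, each at most $O(K/\theta)$. Its variance is $O(KB/\theta)=o(1)\cdot B^2$, and (c) follows from Chebyshev's inequality.
\end{proof}

\subsection{Two Families of Estimators}

We construct two families by a joint induction. The parameter $h$ bounds the size of a tube, and $\lambda$ is the error allowed per vertex of the tube. The target rate is
\[
\rho(h,\lambda,q)=\left(\frac{N^{0.8}}h\right)^{\kappa}\left(\frac4\lambda\right)^Aq^{\kappa/100}.
\]
An estimator \emph{in the scope $(U,q)$} reads only edges with both ends in $U$. Tameness refers to this scope.

\begin{lemma}\label{lem:est}
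Let $N^{0.8}\le h\le N^{0.99}$, $\lambda>0$, and $g=\lambda h$. In every scope $(U,q)$, there is an estimator $\Est(h,\lambda)$ of rate at most $\rho(h,\lambda,q)$ with the following properties.
\begin{itemize}
\item[(E1)] For every pair and every $\mu\ge0$, $\Pr[\hd(a,b)<d(a,b)-\mu g]\le\frac1{20(1+\mu)}$.
\item[(E2)] If $(a,b)$ is $(h,20g)$-tame, $s\in[h/2,h]$, and $|I_{20g}(a,b)|\le s$, then $\hd(a,b)\le d(a,b)+\lambda s$ with probability at least $19/20$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:chain}
Let $h,\lambda,(U,q)$ be as in Lemma~\ref{lem:est}, and let $Y_0\le Y\le N$. Alternatively, let $h=N$, $0<\lambda\le1$, $(U,q)=(V,n)$, and $Y=N^{0.02}$. Put $g=\lambda h$ and $x=g/Y^{0.1}$. There is an estimator $\Chain(h,\lambda,Y)$ in this scope, of rate at most $Y^{5\kappa}\rho(h,\lambda,q)$, with the following properties.
\begin{itemize}
\item[(C1)] For every pair and every $\mu\ge0$, $\Pr[\hd(a,b)<d(a,b)-\mu g]\le Y^{-1}(1+\mu)^{-2p}$.
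\item[(C2)] If $(a,b)$ is $(h,x)$-tame, then with probability at least $1-1/Y$ there is $\cG\subseteq I_x(a,b)$ with
\[
\hd(a,b)\le d(a,b)+\lambda|\cG|+x.
\]
If $\lambda<4$, then $\cG$ is moreover a union of sets $I_{x/2}(u,u')$, each of size at most $h/Y^2$, over some of the steps of one spaced route of excess at most $x/2$.
\end{itemize}
\end{lemma}

We build $\Chain$ with parameter $h$ from estimators with parameter at most $h/2$. We build $\Est$ with parameter $h$ from $\Chain$ with the same $h$. The induction is therefore well founded.

Two cases need no recursion. If $\lambda\ge2$ for $\Est$, or $\lambda\ge4$ for $\Chain$, we read nothing and output $\bd$. The claims follow from Lemma~\ref{lem:guide}, since $3N^{0.6}\le s$ for $\Est$ and $3N^{0.6}\le x$ for $\Chain$. Otherwise, if the allowed rate is at least $1$, we read all edges inside $U$ and output the minimum of $\bd$ and the distance in the subgraph induced by $U$. This never underestimates, and it is exact for tame pairs by (T2). Below we assume that neither case applies.

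\subsection{Joining Estimates of Shorter Pieces}

\begin{proof}[Inductive step for Lemma~\ref{lem:chain}]
We have $\lambda<4$ and $Y^{5\kappa}\rho(h,\lambda,q)<1$. Hence $Y^5<h/N^{0.8}\le N^{0.2}$, and all calls below have admissible parameters. Let
\[
\tau=h/Y^3,\qquad y=g/Y^4,\qquad k=4Y^3.
\]

\paragraph{The estimator.}
A \emph{link table} is built from the following $O(\log Y)$ estimators in the given scope:
\begin{itemize}
\item $\Est(h',\lambda)$ for every $h'=2^ih/Y^4\le2h/Y^2$, $i\ge0$;
\item $\Chain(\tau,\lambda\sqrt Y,Y^{25})$.
\end{itemize}
For each of them, take the entrywise median of $R=2\lceil50p\log_2Y\rceil+1$ independent runs. The link table $\ell$ is the entrywise minimum of these medians. Each of the estimators satisfies (E1) with our $g$, so its median underestimates a given distance by more than $\mu g$ with probability at most $(5(1+\mu))^{-R/2}$. Consequently, for every pair and every $\mu\ge0$,
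\begin{equation}\label{eq:link}
\Pr\left[\ell(u,u')<d(u,u')-\frac{\mu g}{2k}\right]\le Y^{-20p}\left(1+\frac\mu{2k}\right)^{-3p}\le Y^{-10p}(1+\mu)^{-3p}.
\end{equation}
Similarly, if (E2) or (C2) gives an upper bound for a pair and one of these estimators, then $\ell$ obeys that bound except with probability $Y^{-10}$.

Draw two independent link tables $\ell_1,\ell_2$, and an independent set $H$ containing each vertex with probability $Y^4/h$. For a pair $(a,b)$, a \emph{candidate} is a vertex of $H$ that is near neither $a$ nor $b$. Consider the routes with at most $k$ steps whose interior vertices are candidates. The \emph{score} of a candidate is the least $\ell_1$-length of such a route through it. Keep the $\lfloor Y^p\rfloor$ candidates of lowest score, or all of them if there are fewer. Output the least $\ell_2$-length of such a route using only kept candidates.

Writing $\rho=\rho(h,\lambda,q)$, the rate is at most
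\[
2R\left(O(\log Y)\,Y^{4\kappa}+Y^{128\kappa-A/2}\right)\rho\le Y^{5\kappa}\rho.
\]
The kept candidates are independent of $\ell_2$. So (C1) follows from~\eqref{eq:link} and a union bound over at most $(Y^p+2)^2$ steps.

\paragraph{Finding a route.}
Let $(a,b)$ be $(h,x)$-tame. Order $V$ by $d(a,\cdot)$, with ties broken in a fixed way. If $|I_y(u,u')|>\tau$, the \emph{middle} of this set consists of its elements that have at least $\tau/4$ of its elements on each side. The middle has size at least $\tau/3$, and contains neither $u$ nor $u'$. Hence, except with probability $O(Y^8)e^{-Y/3}$, the set $H$ meets the middle for all such pairs $u,u'\in\{a,b\}\cup(H\cap I_x(a,b))$. Assume that this holds.

Start with the route $(a,b)$. While some step has $|I_y(u,u')|>\tau$, insert a vertex of $H$ from the middle of this set. The route stays spaced, and its excess grows by at most $y$. As long as it has at most $k$ steps, its excess is at most $ky\le x/2$, so Lemma~\ref{lem:nest} gives $I_y(u,u')\subseteq I_x(a,b)$. By~\eqref{eq:order}, after each insertion the route is increasing in our order, and every step has at least $\tau/4$ vertices of $I_x(a,b)$ between its ends. Therefore the number of steps never exceeds $4h/\tau=k$.

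We obtain a spaced route through candidates, independent of the link tables. It has at most $k$ steps, excess at most $4g/Y$, and $|I_y|\le\tau$ on each step. By Lemma~\ref{lem:tame}(b), each step is $(h,x/2)$-tame.

\paragraph{Estimating its steps.}
The sets $I_{x/2}(u,u')$ of the steps are disjoint subsets of $I_x(a,b)$. Call a step \emph{small} if its set has size at most $h/Y^2$, and let $\cG$ be the union of the sets of the small steps.

For a small step, let $s=\max(|I_{x/2}(u,u')|,h/Y^4)$, and choose $h'$ from our list with $s\in[h'/2,h']$. Since $20\lambda h'\le x/(2Y)$, the step is $(h',20\lambda h')$-tame by Lemma~\ref{lem:tame}(a). So (E2) bounds its error by $\lambda s$.

There are at most $Y^2$ other steps. Each is $(h,y)$-tame with $|I_y|\le\tau$, and hence $(\tau,y/Y)$-tame. The parameter $x$ of $\Chain(\tau,\lambda\sqrt Y,Y^{25})$ is exactly $y/Y$. So (C2) bounds the error of such a step by $\lambda\sqrt Y\tau+y/Y\le2g/Y^{2.5}$.

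Except with probability $2kY^{-10}$, the length of our route in each of $\ell_1$ and $\ell_2$ is therefore at most
\begin{equation}\label{eq:route}
d(a,b)+\frac{4g}Y+\left(\lambda|\cG|+\frac{kg}{Y^4}\right)+\frac{2g}{\sqrt Y}\ \le\ d(a,b)+\lambda|\cG|+x\ \le\ d(a,b)+2g.
\end{equation}

\paragraph{Its vertices are kept.}
For distinct $u,u'$ among $a$, $b$, and the candidates, let $\mu(u,u')=\max(\gap_{ab}(u),\gap_{ab}(u'))/g$. By (T1), for $t\ge1$ the expected number of such pairs with $\mu(u,u')\le t$ is at most $(2+Y^4(tY^{0.1})^p)^2\le Y^pt^{2p}$. Summing~\eqref{eq:link} over dyadic ranges of $\mu$ shows that, except with probability $Y^{-2}$, all of them satisfy
\[
\ell_1(u,u')\ge d(u,u')-\mu(u,u')g/(2k).
\]
The excess of a route is at least the largest gap of its vertices. Hence every candidate $v$ has score at least $d(a,b)+\gap_{ab}(v)/2$, and the candidates with score at most $d(a,b)+2g$ lie in $H\cap I_{4g}(a,b)$. This set has expected size at most $Y^4(4Y^{0.1})^p\le Y^{p-2}$, so its size is at most $Y^p$ except with probability $Y^{-2}$. By~\eqref{eq:route}, all interior vertices of our route are then kept. The failure probabilities sum to less than $1/Y$, which proves (C2).
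\end{proof}

\subsection{Improving the Precision}

\begin{proof}[Inductive step for Lemma~\ref{lem:est}]
Here $\lambda<2$. Let
\[
\lambda_+=(1+\gamma)\lambda,\qquad\lambda_-=(1-10^4\gamma)\lambda,\qquad\sigma=10\gamma g/B,\qquad x=\lambda_+h/B^5\le2g/B^5.
\]
Write $\clip(t)$ for the point of $[0,\sigma]$ closest to $t$.

\paragraph{The estimator.}
Draw the following independently:
\begin{itemize}
\item three \emph{coarse} tables $D_0,D_1,D_2$, from $\Chain(h,\lambda_+,Y_0)$ in the scope $(U,q)$;
\item the collection $\cR$ of Lemma~\ref{lem:regions} and, for each $R\in\cR$, a \emph{fine} table $D_R$ from $\Chain(h,\lambda_-,Y_0)$ in the scope $R$;
\item a set $S$ containing each vertex with probability $B/h$.
\end{itemize}
For a pair $(a,b)$, \emph{accept} a vertex $v\in S$ if it is near neither $a$ nor $b$ and
\[
D_1(a,v)+D_1(v,b)\le D_1(a,b)+2g.
\]
Sort the accepted vertices by $\bd(a,\cdot)$ to obtain a route $a=v_0,\dots,v_k=b$. If it is not straight, let $\Phi=\infty$. Otherwise, let $c_j=D_2(v_{j-1},v_j)$ and
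\[
\Phi=\sum_{j=1}^kc_j-\sum_{j,R}W_{j,R}\clip\bigl(c_j-D_R(v_{j-1},v_j)\bigr)+\frac{B\sigma}{100}.
\]
Output $\max\{D_0(a,b)-g,\ \min\{D_0(a,b),\Phi\}\}$.

\paragraph{Rate.}
By the choice of $A$, each coarse table has rate at most $Y_0^{-\kappa}\rho(h,\lambda,q)$. A fine table in the scope $(U',q')$ has rate at most
\[
Y_0^{5\kappa}(1+\gamma)^{2\cdot10^4A}\rho(h,\lambda,q')=Y_0^{120005\kappa}\rho(h,\lambda,q')\le B^{0.1}\rho(h,\lambda,q').
\]
By~\eqref{eq:load}, the total rate is at most $(3Y_0^{-\kappa}+B^{-0.3})\rho(h,\lambda,q)\le\rho(h,\lambda,q)$.

\paragraph{Proof of (E1).}
Condition on $S$ and $D_1$, suppose that the route is straight, and let $d_j=d(v_{j-1},v_j)$. By (C1) and Lemma~\ref{lem:regions}(b), with probability $1-o(1)$ none of the table entries used in $\Phi$ is an underestimate. The numbers $\clip(c_j-d_j)$ are independent of $\cR$. So Lemma~\ref{lem:regions}(c) gives, with probability $1-o(1)$,
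\[
\Phi\ge\sum_jc_j-\sum_{j\in J}\clip(c_j-d_j)\ge\sum_jd_j\ge d(a,b).
\]
Together with (C1) for $D_0$, this proves (E1) for $\mu\le2$. For $\mu>2$, (E1) follows from (C1), because the output is at least $D_0(a,b)-g$.

\paragraph{Proof of (E2).}
Let $(a,b)$ and $s$ be as in (E2), and write $I=I_{20g}(a,b)$. By Lemma~\ref{lem:tame}, the pair $(a,b)$ is $(h,x)$-tame, and so is every step of a spaced route for it with excess at most $10g$. With probability $1-o(1)$, (C2) holds for $D_0(a,b)$. Condition on such an outcome, and fix the set $\cG\subseteq I$ and the route $\pi$ that it provides. Then
\[
D_0(a,b)\le d(a,b)+\lambda_+|\cG|+x.
\]
If $|\cG|\le(1-2\gamma)s$, the right side is at most $d(a,b)+\lambda s$, and we are done. So assume that $|\cG|>(1-2\gamma)s$. Then $|I\setminus\cG|\le2\gamma h$. Since $D_0(a,b)-g\le d(a,b)+\lambda s$, it remains to bound $\Phi$.

\emph{The accepted vertices.} The set $S$ misses $I\setminus\cG$ except with probability $2\gamma B=o(1)$. By (C1), (C2), and Lemma~\ref{lem:nest}, with probability $1-o(1)$ we have $d(a,b)\le D_1(a,b)\le d(a,b)+2g$ and
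\[
D_1(a,v)+D_1(v,b)\le d(a,b)+\lambda_+h+3x\le d(a,b)+2g\qquad\text{for all }v\in S\cap\cG.
\]
Thus all of $S\cap\cG$ is accepted. For $\mu\ge1$, accepting a vertex with gap in $(20\mu g,40\mu g]$ requires one of its two entries in $D_1$ to be too small by more than $\mu\lambda_+h$. By (T1) and (C1), the expected number of such vertices is at most $B(2\mu)^p\cdot2Y_0^{-1}\mu^{-2p}$. The sum over $\mu=1,2,4,\dots$ is $o(1)$. Hence, with probability $1-o(1)$, the accepted set is exactly $S\cap\cG$.

\emph{The resulting route.} With probability $1-o(1)$, we have $B/3\le|S\cap\cG|\le2B$. Moreover, these vertices come from different steps of $\pi$, except with probability $B^2/Y_0^2$. By~\eqref{eq:order}, their distances from $a$ then differ by at least $1.6L$. Lemma~\ref{lem:guide} gives
\begin{equation}\label{eq:close}
\bd\le d+2N^{0.99}\quad\text{on every pair with a shortest path in }T_{20g}(a,b),
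\end{equation}
so sorting by $\bd(a,\cdot)$ puts them in their order along $\pi$. Thus $v_0,\dots,v_k$ arises by inserting them into $\pi$ and deleting the old interior vertices. It is spaced and has excess at most $2Bx$. By~\eqref{eq:close}, (T2), and (T3), it is straight.

Order $V$ by $d(a,\cdot)$, and let $s_j$ be the number of vertices of $I$ strictly between $v_{j-1}$ and $v_j$. Then $\sum_js_j\le s$, and $|I_x(v_{j-1},v_j)|\le s_j$ by Lemma~\ref{lem:nest}. The expected number of pairs in $S\cap I$ with fewer than $h/(1000B)$ vertices of $I$ between them is at most $B/999$. With probability at least $0.98$, there are fewer than $B/10$ such pairs. In that case, at least $B/3-1-B/10-B^{0.1}\ge B/6$ indices $j\in J$ satisfy
\begin{equation}\label{eq:gain}
(\lambda_+-\lambda_-)s_j\ge10^4\gamma\lambda\cdot\frac h{1000B}=\sigma.
\end{equation}

\emph{The correction.} Condition also on $S$ and $D_1$. By~\eqref{eq:close}, we have $T_x(v_{j-1},v_j)\subseteq P_j$. So, by Lemma~\ref{lem:regions}(a), step $j$ is $(h,x)$-tame in every scope $R$ with $W_{j,R}>0$. By (C2) and Lemma~\ref{lem:regions}(b), with probability $1-o(1)$ all entries used in $\Phi$ satisfy
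\[
c_j\le d_j+\lambda_+s_j+x,\qquad D_R(v_{j-1},v_j)\le d_j+\lambda_-s_j+x.
\]
Let $t_j=\clip(c_j-d_j-\lambda_-s_j-x)$. These numbers are independent of $\cR$, each clipped term of step $j$ in $\Phi$ is at least $t_j$, and
\[
c_j-t_j\le d_j+\lambda_+s_j+x-\min\{\sigma,(\lambda_+-\lambda_-)s_j\}.
\]
By Lemma~\ref{lem:regions}(c) and~\eqref{eq:gain}, with probability $1-o(1)$,
\begin{align*}
\Phi&\le\sum_jc_j-\sum_{j\in J}t_j+\frac{B\sigma}{50}
\le\sum_jd_j+\lambda_+s+kx-\frac{B\sigma}6+\frac{B\sigma}{50}\\
&\le d(a,b)+\lambda s+\gamma g+5Bx-1.4\gamma g\le d(a,b)+\lambda s.
\end{align*}
The total failure probability is at most $0.02+o(1)\le1/20$.
\end{proof}

\subsection{Proof of the Sampling Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
Let $c_0=\kappa/(100A)$, and consider $\Chain(N,\eta,N^{0.02})$ in the scope $(V,n)$. Since $n\le N^4$, its rate is at most
\[
N^{0.1\kappa}\cdot N^{-0.2\kappa}\cdot4^AN^{0.01\kappa}\cdot N^{0.04\kappa}=4^AN^{-0.05\kappa}.
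\]
Its parameter $x$ equals $\eta N^{0.998}$. Suppose that $|T_{10L}(a,b)|\le N$. We check that $(a,b)$ is $(N,x)$-tame. Condition (T1) holds by assumption if $\mu x\le10L$, and otherwise $\mu^p\ge n$. For (T2), the ball of radius $4L$ around any vertex of $T_x(a,b)$ lies in $T_{10L}(a,b)$. Condition (T3) is trivial.

Thus each pair is underestimated with probability at most $N^{-0.02}$. Each pair as above is overestimated by more than $\eta N+x\le2\eta N$ with probability at most $N^{-0.02}$. The entrywise median of $O(\log n)$ independent runs satisfies all these bounds simultaneously with probability at least $0.9$. Its rate is at most $\eta$.
\end{proof}

\section{Discussion and Open Questions}

The optimal exponent for private APSD in general graphs is now known to lie in $[1/4,1/2-c]$ under $\eps$-DP and in $[1/4,1/3-c]$ under $(\eps,\delta)$-DP. Determining it remains the main open problem. In our framework, error $\tO(\sqrt N/\eps)$ for pairs with tubes of size $N$ would give exponent $1/3$ in the first case and the optimal $1/4$ in the second. Our induction loses constant factors at every scale, so we do not expect that tuning its parameters will come close to this.

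A second question is efficiency. The step for which we know no efficient implementation is the exponential mechanism in Lemma~\ref{lem:cover}. It would be interesting to obtain the bounds of Theorems~\ref{thm:pure} and~\ref{thm:apx} in polynomial time, possibly by making the estimator of Section~\ref{sec:sample} private directly.

\end{document}
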